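# Equilibration through the loss of correlations: H-theorem and relaxation rates for quantum dynamics with finite memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boltzmann's collision term conserves energy, produces entropy and leads to a thermal state. Stockburger's EASE principle carries its key step, the discarding of correlations, over to composite quantum systems, and its finite-memory equations were expected to increase entropy. It is shown here that they can lower the entropy and violate positivity. A replacement is constructed which preserves positivity and energy and obeys an H-theorem. A necessary and sufficient linear criterion decides whether it thermalizes. For generic nearest-neighbour Hamiltonians on a lattice of side $L$ in any dimension, the relative entropy per site with respect to the interacting Gibbs state is at most $CL^2/t$. This holds for every initial state of non-extremal energy density, without a high-temperature assumption. At high temperature the decay is exponential, with a rate of the optimal order $L^{-2}$.

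## 1 Introduction

The explanatory power of the Boltzmann equation goes beyond the sign of its entropy production. Its conservation laws single out an equilibrium state, and the H-theorem then provides a mechanism for reaching it. Any generalization of the *Stoßzahlansatz* invites the question of how much of this structure survives.

Stockburger [1] recently proposed such a generalization, Entropy Augmentation through Subadditive Excess (EASE). A system is divided into partitions, and correlations between them are forgotten. His finite-memory equations, EASE-L, retain the correlations formed during a time $\tau^*$. For these equations an increase of entropy is stated as an expectation. Energy conservation is left to a suitable choice of partitions, and convergence to equilibrium is not proved.

The idea has a long ancestry. Alternating reversible motion with entropy maximization goes back to the Ehrenfests [2]. It was developed, together with its entropy inequality, by Lewis [3] and by Gorban and coworkers [4,5]. Averages of propagated quasi-equilibrium states appear in Zubarev's method [6], and with general lifetime distributions in Ryazanov's work [7]. The dynamics introduced below belongs to this family. The main new results concern its long-time behaviour: global convergence, and rates with controlled dependence on system size. Size-independent entropy decay has recently been proved for quantum Gibbs samplers in several regimes [8,9]. Those are linear open-system dynamics with a prescribed temperature, whereas here the temperature is fixed by the conserved energy.

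One ingredient comes from the theory of Hamiltonian learning. Anshu et al. [10] proved strong convexity of the quantum log-partition function with a constant that decreases with the volume. Volume-independent versions for local Hamiltonians have since appeared [11,12]. A variant for operators with infinite-range tails is needed here. Its proof is included, and no priority is claimed for it.

Section 2 collects prerequisites and exhibits two obstructions in the original EASE equations. Section 3 constructs the new dynamics and proves the H-theorem, the thermalization criterion and the relaxation rates. Section 4 discusses their scope, and Section 5 concludes.

## 2 Information theory and finite memory

### 2.1 Prerequisites

All Hilbert spaces are finite-dimensional, $\hbar=k=1$, and $\mathcal L=-i[H,\cdot\,]$. The von Neumann entropy is $S$ and the relative entropy is $D$. The operator norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$. The norm $\|\cdot\|_2$ belongs to the normalized product $\langle A,B\rangle=\operatorname{tr}A^\dagger B/\operatorname{tr}1$, which $e^{\mathcal Lt}$ preserves.

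For Hermitian $K$ write $\omega_K=e^K/\operatorname{tr}e^K$. The Kubo–Mori variance is
$$\mathrm{KM}_K(X)=\partial_u^2\log\operatorname{tr}e^{K+uX}\big|_{u=0}.$$
It is positive unless $X$ is scalar, and it does not exceed the ordinary variance. Taylor's formula gives
$$D(\omega_K\Vert\omega_{K'})=\int_0^1(1-u)\,\mathrm{KM}_{K+u(K'-K)}(K'-K)\,du. \tag{1}$$

A state is called *admissible* if its energy $E$ lies strictly between the extreme eigenvalues of $H$. There is then a unique Gibbs state $G=\omega_{-\beta_GH}$ of that energy, where $\beta_G$ may have either sign. Every state $W$ of energy $E$ satisfies $D(W\Vert G)=S(G)-S(W)$.

### 2.2 Two obstructions

Let $\overline{\operatorname{tr}}_j$ be the trace over all partitions except $j$. The EASE-L equations of [1] are
$$\dot\rho_j(t)=\overline{\operatorname{tr}}_j\,\mathcal L\tilde W(t,t-\tau^*),\qquad \tilde W(t,t')=e^{\mathcal L(t-t')}\bigotimes_j\rho_j(t'), \tag{2}$$
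with $\tilde W(t,t')=\tilde W(t,0)$ for $t'<0$.

Fix any $\tau^*>0$, and couple a qubit to $2N$ bath spins by
$$H=\tfrac J2\,\sigma_0^z\sum_{k=1}^{2N}\sigma_k^z,\qquad J=\frac{2\pi}{3\tau^*}.$$
Let the bath be maximally mixed and let $\rho_0=(1+u\sigma^x)/2$. Exact propagation leaves the bath marginal unchanged and multiplies $u$ by $f(t)=\cos^{2N}Jt$. Equation (2) therefore reduces to
$$u(t)=u(0)f(t)\quad(t\le\tau^*),\qquad \dot u(t)=f'(\tau^*)\,u(t-\tau^*)\quad(t>\tau^*).$$

Here $f\ge0$, $f(\tau^*)=4^{-N}$ and $f'(\tau^*)>0$. If $u(0)>0$, then $u$ is non-negative, and non-decreasing after $\tau^*$. For $t\geq2\tau^*$ it follows that $\dot u\ge f'(\tau^*)f(\tau^*)u(0)>0$. Thus $u$ reaches $1$ in finite time and then exceeds it.

*Under EASE-L, a qubit arbitrarily close to the maximally mixed state can lose all its entropy and then acquire a negative eigenvalue.* The bath entropy stays constant meanwhile, so the total entropy falls. This happens although energy is conserved and the coherence surviving at the cutoff is arbitrarily small. The cause is that (2) differentiates $\tilde W(t,t-\tau^*)$ only in its first argument, so that $\rho_j$ ceases to be its marginal.

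The second obstruction concerns the product projector. For the relaxation equation
$$\dot W=\mathcal LW-\gamma\Big(W-\bigotimes_j\rho_j\Big),$$
it is shown in [1] that entropy increases strictly unless $W$ factorizes. A stationary state of full rank is therefore a product $\omega_A$, where $A$ is a sum of one-partition operators, and $[H,A]=0$. For generic interactions, including those satisfying (14) below, $A$ must be scalar. The only such stationary state has infinite temperature.

## 3 Energy-conserving entropy augmentation

### 3.1 Projection operator

Let $\mathcal B=-\mathcal B$ be a compact convex set of Hermitian operators, and put
$$\mathcal K=\mathbb R1+\mathbb RH+\mathcal B,\qquad \mathcal V=\operatorname{span}\mathcal K.$$
The basic choice is $\mathcal B=\{\sum_ja_j:\|a_j\|\le r\}$, with $a_j$ acting on partition $j$ and $r$ as large as desired. For admissible $W$, define
$$\mathcal PW=\omega_K,\qquad K\in\mathcal K\ \text{ minimizing }\ D(W\Vert\omega_K). \tag{3}$$
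Omitting $H$ and letting $r\to\infty$ gives the product projector of [1]. Keeping $H$ gives Jaynes' maximum-entropy state [13] whenever its multipliers lie in $\mathcal K$. Bounding the multipliers is a form of regularized entropy maximization [14]. It is what allows nearly pure marginals to be treated.

Write $K=-\beta H+B$ with $B\in\mathcal B$, and let $e$ be the distance of $E$ from the nearer end of the spectrum. The function to be minimized is $\log\operatorname{tr}e^K-\operatorname{tr}WK$. It is at least $|\beta|e-2\|B\|$, and it equals $\log\operatorname{tr}1$ at $K=0$. Hence the minimization can be confined to
$$|\beta|\le \Big(\log\operatorname{tr}1+2\max_{\mathcal B}\|B\|\Big)\Big/e. \tag{4}$$
On this compact convex set the function is strongly convex modulo scalars. So $\mathcal PW$ exists, is unique, and is Lipschitz in $W$ at fixed energy.

The minimum condition reads $\operatorname{tr}(W-\mathcal PW)(K'-K)\le0$ for all $K'\in\mathcal K$. Taking $K'=K\pm H$ shows that $\mathcal P$ conserves energy. The same condition then gives
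$$\Delta(W):=\max_{B\in\mathcal B}\operatorname{tr}(W-\mathcal PW)B=\operatorname{tr}(W-\mathcal PW)\log\mathcal PW\ \ge0. \tag{5}$$
For the basic choice, $\Delta(W)=r\sum_j\|\overline{\operatorname{tr}}_j(W-\mathcal PW)\|_1$. This measures the change of the marginals, and it vanishes whenever the bound $r$ is inactive.

### 3.2 Finite correlation memory

A *memory law* is a probability measure $\mu$ on $(0,\tau^*]$, with mean $\bar s$. For an admissible initial state $W_0$, the proposed dynamics is
$$\boxed{\;W(t)=\int\mu(ds)\,e^{\mathcal Ls}R(t-s),\qquad R(t)=\mathcal PW(t)\quad(t\ge0),\;} \tag{6}$$
with $R(t)=e^{\mathcal Lt}W_0$ for $t<0$. For the sharp window $\mu=\delta_{\tau^*}$, the state $W(t)$ is the counterpart of $\tilde W(t,t-\tau^*)$ in (2). An exponential law would formally give the relaxation equation of Section 2.2, with the new projector.

Put $m(s)=\mu((s,\tau^*])/\bar s$, which is a probability density on $[0,\tau^*]$. Define
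$$\Sigma(t)=\int m(s)\,S(R(t-s))\,ds,$$
$$\Pi(t)=\int\mu(ds)\,D\big(e^{\mathcal Ls}R(t-s)\,\Vert\, R(t)\big)+\Delta(W(t))\ \ge 0.$$
An average over the window is natural, since marginal entropies can oscillate under exact propagation.

**Theorem 1 (H-theorem).** *Equation (6) has a unique Borel solution in the density matrices. It conserves energy, and $\|W(t)-e^{\mathcal Lt}W_0\|_1\le2\mu((0,t])$. Moreover, $\Sigma$ is absolutely continuous and*
$$\dot\Sigma=\Pi/\bar s\ge0\ \text{ a.e.},\qquad \int_0^\infty\Pi\,dt\le\bar s\,D(W_0\Vert G). \tag{7}$$

*Proof.* Choose $h$ so that $\mu((0,h])$ is less than $1$ and less than the inverse Lipschitz constant of $\mathcal P$. On successive intervals of length $h$, (6) is a contraction in the supremum norm on functions with values in the states of energy $E$. This gives existence and uniqueness. The error bound holds because all terms with $s>t$ equal $e^{\mathcal Lt}W_0$.

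Expanding the relative entropies in $\Pi$ and using (5) gives
$$\Pi(t)=S(R(t))-\int\mu(ds)\,S(R(t-s)). \tag{8}$$
The right side is $\bar s\,\dot\Sigma$. Finally, $\Sigma(0)=S(W_0)$ and $\Sigma\le S(G)$. ∎

Thus the dynamics is exact until the shortest lag has elapsed. For the basic choice of $\mathcal B$, (7) also bounds the change of marginals caused by $\mathcal P$ over the *entire* history:
$$\frac1{\bar s}\int_0^\infty\sum_j\big\|\overline{\operatorname{tr}}_j(W-R)\big\|_1\,dt\le \frac{D(W_0\Vert G)}r. \tag{9}$$

Some consequences of (8) will be used repeatedly. Put $\mathcal D(t)=D(R(t)\Vert G)$ and $M(t)=\sup_{t'\ge t}\mathcal D(t')$. Then
$$\mathcal D(t)+\Pi(t)=\int\mu(ds)\,\mathcal D(t-s). \tag{10}$$
Induction over the intervals of length $h$ gives $\mathcal D\le D(W_0\Vert G)$. Since $S(\mathcal PW)\geq S(W)$ by (5), and $D$ is convex,
$$\mathcal D(t)\le D(W(t)\Vert G)\le M(t-\tau^*). \tag{11}$$

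Let $K(t)$ be the traceless part of $\log R(t)$. The states $R(t)$ and $G$ have equal energy. Hence, for every $X\in K(t)+\operatorname{span}\{1,H\}$,
$$\mathcal D(t)\le D(R\Vert G)+D(G\Vert R)=\operatorname{tr}(R(t)-G)X. \tag{12}$$

### 3.3 A criterion for thermalization

Let $\mathcal V_\infty$ be the largest $\mathcal L$-invariant subspace of $\mathcal V$. Call a lag $s$ *non-resonant* if $z\mapsto e^{zs}$ is injective on the spectrum of $\mathcal L$. This excludes only a discrete set of lags.

**Theorem 2.** *Let the support of $\mu$ contain a non-resonant lag. Then $W(t)\to G$ for every admissible $W_0$ if and only if $\mathcal V_\infty=\operatorname{span}\{1,H\}$. In that case the convergence is exponential, and $\Delta(W(t))=0$ after a finite time.*

*Proof.* The set $\mathcal K$ contains a neighbourhood of $\operatorname{span}\{1,H\}$ in $\mathcal V$. If $\mathcal V_\infty$ is larger than this span, take a small $K\in\mathcal V_\infty$ outside it. Then $W(t)=e^{\mathcal Lt}\omega_K$ solves (6) and keeps a constant positive distance from $G$.

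For the converse, let $q=\dim\mathcal V$ and $t\ge q\tau^*$. Draw independent lags $s_1,\dots,s_q$ from $\mu$, and put $t_j=t-s_1-\dots-s_j$. The operators $K(t)$ stay bounded by (4). Iterating (10) and using (1) gives
$$\mathcal D(t)+c\,\mathbb E\sum_{j=1}^q\big\|e^{\mathcal Ls_j}K(t_j)-K(t_{j-1})\big\|_2^2\le M(t-q\tau^*).$$
By telescoping, the sum is at least a constant times
$$\sum_{j=1}^q\operatorname{dist}\big(e^{-\mathcal L(t-t_j)}K(t),\mathcal V\big)^2. \tag{13}$$
This is a quadratic form in $K(t)\in\mathcal V$ which vanishes on $\operatorname{span}\{1,H\}$.

Let all lags equal the non-resonant value $s$. The decreasing subspaces $\bigcap_{j=0}^ke^{\mathcal Ljs}\mathcal V$ stabilize within $q$ steps. So the kernel of (13) is the largest $e^{\mathcal Ls}$-invariant subspace of $\mathcal V$. This is $\mathcal V_\infty$, because $\mathcal L$ is a real polynomial in $e^{\mathcal Ls}$.

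By continuity, (13) is at least $c\operatorname{dist}(K(t),\operatorname{span}\{1,H\})^2$ for a set of lags of positive probability. Pinsker's inequality and (12) give $\mathcal D\le2\|X\|^2$, so this is at least $c'\mathcal D(t)$. Therefore $(1+c'')M(t)\le M(t-q\tau^*)$, and (11) gives exponential convergence. Eventually $K(t)$ lies in the interior of $\mathcal K$ relative to $\mathcal V$, where $\Delta=0$. ∎

### 3.4 Relaxation rates on a lattice

The rate in Theorem 2 could be exponentially small in the number of partitions. The main result excludes this for lattice systems.

Let the partitions be the $n=L^\nu$ sites of the box $\{1,\dots,L\}^\nu$, with $L\ge3$ and local dimension $d$. Let $H=\sum_b\epsilon_b$, where $\epsilon_b$ is traceless, acts on the nearest-neighbour bond $b$, and satisfies $\|\epsilon_b\|\le J$. Translation invariance is not assumed.

Denote by $h_b$ the part of $\epsilon_b$ whose two partial traces vanish. The one structural assumption is that these couplings have no continuous local symmetry. Precisely, for some $g>0$, every bond $b=\{x,y\}$, and all traceless Hermitian one-site operators,
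$$\|[h_b,a_x+a_y]\|_2^2\ge g^2\big(\|a_x\|_2^2+\|a_y\|_2^2\big). \tag{14}$$

This condition is generic. Write $h_b=\sum_\alpha J_\alpha\, e_\alpha\otimes e'_\alpha$ in singular-value form, with orthonormal traceless bases. Let $A,A'$ be the real antisymmetric matrices of $i[\cdot,a_x]$ and $i[\cdot,a_y]$. Each pair $\alpha<\delta$ contributes to the left side of (14) the amount
$$(J_\delta A_{\alpha\delta}-J_\alpha A'_{\alpha\delta})^2+(J_\alpha A_{\alpha\delta}-J_\delta A'_{\alpha\delta})^2\ge(J_\alpha-J_\delta)^2(A_{\alpha\delta}^2+A_{\alpha\delta}'^2).$$
Since $\sum_{\alpha<\delta}A_{\alpha\delta}^2=d^2\|a_x\|_2^2$, (14) holds with $g=d\min_{\alpha\ne\delta}|J_\alpha-J_\delta|$. Examples are XYZ models with distinct $|J_x|,|J_y|,|J_z|$ and arbitrary bounded fields.

Two projectors are treated together, through
$$\mathcal B=\Big\{\sum_xa_x+\sum_b\varphi_b\epsilon_b:\ \|a_x\|\le r,\ |\varphi_b|\le r'\Big\}.$$

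- The *global* version has $r'=0$. It retains the marginals and the total energy. Put $\ell=1$.
- The *local* version has $r'=r$. It also retains each bond energy, with a total defect bounded as in (9). Put $\ell=L$.

Up to a scalar, each $K\in\mathcal V$ has the form
$$K=-\sum_b\beta_b\epsilon_b+\sum_xa_x,\qquad\operatorname{tr}a_x=0. \tag{15}$$
In the global version all $\beta_b$ are equal. The numbers $|\beta_b|$ and $\|a_x\|$ will be called the *coefficients* of $K$.

**Theorem 3.** *Assume (14). There is $s_0=s_0(\nu,d,J,g)>0$ with the following property. Suppose that $\{0\}\cup\operatorname{supp}\mu$ contains two distinct points less than $s_0$ apart. Let $W_0$ be any state whose energy is at least $\varepsilon n$ from both ends of the spectrum.*

*(a) For all $t>0$,*
$$\boxed{\;\frac1n\,D(W(t)\Vert G)\le\frac{C\ell^2}{t}.\;} \tag{16}$$

*(b) Suppose also that the susceptibility near $G$ is bounded. That is, for some $\chi,\eta_0>0$, $\mathrm{KM}_{-\beta_GH+Y}(X)\le\chi\|X\|_2^2$ for all $X,Y$ of the form (15) such that the coefficients of $Y$ are at most $\eta_0$. Then*
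$$D(W(t)\Vert G)\le Ce^{-ct/\ell^2}D(W_0\Vert G). \tag{17}$$

*The constants depend on $\nu,d,J,g,r,\varepsilon,\mu$, and in (b) on $\chi,\eta_0$. They are independent of $L$ and $W_0$.*

Every memory law with infinite support qualifies. This includes the uniform law on an arbitrarily narrow interval $[\tau^*-\delta,\tau^*]$ with $\tau^*$ arbitrarily long.

The hypothesis of (b) holds whenever $|\beta_G|$ is below a size-independent threshold. Indeed, if all nearest-neighbour terms of $K$ are smaller than a constant depending only on $\nu$, then covariances of local observables in $\omega_K$ decay exponentially with distance, uniformly in the volume [15, Theorem 2]. Summation over pairs of terms, with (21) below, bounds the variance of $X$.

The proof of Theorem 3 occupies the next two subsections. From now on, $c$ and $C$ denote positive constants independent of $L$.

### 3.5 Convexity uniformly in the volume

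Let $\mathbb E_{x,j}$ be the normalized partial trace over the sites farther than $j$ from $x$, and put
$$\|O\|_{x,p}=\|O\|+\sup_{j\ge0}(1+j)^p\|O-\mathbb E_{x,j}O\|.$$
An operator is *localized at $x$* if, for each $p$, this norm is bounded independently of $L$ and of all running indices. Adjoints and products preserve localization. Two further facts are needed.

First, if $O$ and $O'$ are localized at $x$ and $y$, then for all $p,q$,
$$\|[O,O']\|_{x,p}\le C_{p,q}(1+|x-y|)^{-q}. \tag{18}$$
Truncating both operators to disjoint balls bounds the norm of the commutator by any inverse power of $1+|x-y|$. This settles the radii $j<2|x-y|$. For larger $j$, truncate both operators inside the ball of radius $j$ around $x$.

Second, let $K=\sum_yK_y$ with $K_y$ Hermitian and localized at $y$, and let $\alpha_t(O)=e^{iKt}Oe^{-iKt}$. For $O$ localized at $x$,
$$\|\alpha_t(O)\|_{x,p}\le C_pe^{C_p|t|}. \tag{19}$$
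To see this, expand each $K_y$ as a telescoping sum over balls. The terms containing two given sites then have a total norm decaying faster than any power of their distance. For such interactions, the Lieb–Robinson bound [16, Theorem 2.1] states that for $q>\nu$ and disjointly supported $A,B$,
$$\|[\alpha_t(A),B]\|\le C_q\|A\|\|B\|e^{C_q|t|}\sum_{y\in\operatorname{supp}A,\ z\in\operatorname{supp}B}(1+|y-z|)^{-q}.$$
Taking $A=\mathbb E_{x,j/2}O$ and averaging $B$ over the unitaries outside radius $j$ proves (19).

**Lemma 1.** *Let $K=\sum_xK_x$ and $X=\sum_xv_xX_x$, where $v_x\ge0$ and $K_x,X_x$ are Hermitian and localized at $x$. Suppose that $X$ is traceless and $\|v\|^2:=\sum_x v_x^2\le C_0\|X\|_2^2$. Then $\mathrm{KM}_K(X)\ge c\|X\|_2^2$.*

The proof uses local unitaries as in [10], a Gaussian-filtered commutator as in [17], and an inequality of Falk–Bruch type [18].

*Proof.* We may assume $X\neq0$ and, after enlarging the $v_x$, that $\|v\|^2=C_0\|X\|_2^2$. Write $\rho=\omega_K$ and
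$$w_x=\sum_y(1+|x-y|)^{-\nu-1}v_y.$$
Young's inequality gives $\sum_xw_x^2\le C\|v\|^2$. By (18), $[O,X]/w_x$ is localized at $x$ whenever $O$ is.

*Step 1: test operators.* Average over the unitaries $U$ on site $x$. An expansion in a product basis shows that
$$\sum_x\Big\|X-\int dU\,U^\dagger XU\Big\|_2^2\ge\|X\|_2^2.$$
Hence there are one-site unitaries $U_x$ with $\sum_x\|[U_x,X]\|_2^2\ge\|X\|_2^2$.

Let $\gamma_\eta$ be the centred Gaussian density of width $\eta\le1$, and put
$$T_x=\int\gamma_\eta(t)\,\alpha_t(U_x)\,dt,\qquad B_x=[T_x,X].$$
We have $\alpha_t(U_x)-U_x=\int_0^t\alpha_u(i[K,U_x])\,du$. By (18) and (19), $(T_x-U_x)/\eta$ is localized at $x$ uniformly in $\eta$. Therefore $\|B_x-[U_x,X]\|\le C\eta w_x$. Fix $\eta$, independently of $L$, so small that
$$\sum_x\|B_x\|_2^2\ge\tfrac14\|X\|_2^2.$$
A contour shift gives
$$\tilde T_x:=\rho^{-1}T_x\rho=\int\gamma_\eta(t-i)\,\alpha_t(U_x)\,dt,$$
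so $\tilde T_x$ is localized at $x$ as well.

*Step 2: passage to the state $\rho$.* Choose $C_1$ with $\|B_x\|\le C_1w_x$. Call $x$ *good* if $\|B_x\|_2\ge\theta C_1w_x$. For a small constant $\theta$, the other sites contribute at most $\|X\|_2^2/8$ to $\sum_x\|B_x\|_2^2$. Hence $\sum_{\rm good}w_x^2\ge c\|v\|^2$.

For good $x$, put $B=B_x/(C_1w_x)$. Choose a radius $j$, independent of $x$ and $L$, with $\|B-\mathbb E_{x,j}B\|\le\theta/4$. Let $\rho'$ be the average of $U\rho U^\dagger$ over the unitaries on that ball. Its marginal on the ball is maximally mixed, so $\operatorname{tr}\rho'B^\dagger B\ge\theta^2/4$. By convexity and (18),
$$D(\rho'\Vert\rho)\le\max_U\operatorname{tr}\rho\,(K-U^\dagger KU)\le\max_U\|[K,U]\|\le C.$$
Monotonicity of $D$ under the measurement $\{B^\dagger B,\,1-B^\dagger B\}$ yields
$$\frac{\theta^2}4\,\log\frac1{\operatorname{tr}\rho B^\dagger B}\le C+\log2.$$
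Thus $\operatorname{tr}\rho B^\dagger B\ge c$, and summation gives
$$\sum_x\operatorname{tr}\rho B_x^\dagger B_x\ge c\|v\|^2. \tag{20}$$

*Step 3: the ordinary variance.* Put $Z_x=B_x^\dagger T_x-\tilde T_xB_x^\dagger$ and $Z=\sum_xZ_x$. Since $\rho\tilde T_x=T_x\rho$, every operator $O$ satisfies
$$\operatorname{tr}\rho Z_xO=\operatorname{tr}\rho B_x^\dagger[T_x,O].$$
With $O=X-\operatorname{tr}\rho X$, this shows that $\operatorname{tr}\rho Z(X-\operatorname{tr}\rho X)$ equals the left side of (20). With $O=Z_y^\dagger$, for which $O/w_y$ is localized at $y$, (18) gives
$$|\operatorname{tr}\rho Z_xZ_y^\dagger|\le Cw_xw_y(1+|x-y|)^{-\nu-1}.$$
Hence $\operatorname{tr}\rho ZZ^\dagger\le C\|v\|^2$. The Cauchy–Schwarz inequality now gives $\operatorname{Var}_\rho X\ge c\|v\|^2$.

*Step 4: the Kubo–Mori variance.* Work in an eigenbasis of $\rho$, with eigenvalues $p_i$, and centre $X$. The ordinary variance weights $|X_{ij}|^2$ by the arithmetic mean of $p_i,p_j$. The Kubo–Mori variance weights it by their logarithmic mean. The ratio of these means is $u\coth u\le1+|u|$, where $2u=\log(p_i/p_j)$. By Cauchy–Schwarz,
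$$\operatorname{Var}_\rho X\le\mathrm{KM}_K(X)+\tfrac12\Big(\mathrm{KM}_K(X)\,\operatorname{tr}\rho[X,[X,K]]\Big)^{1/2}.$$
Two applications of (18) give $\|[X,[X,K]]\|\le C\|v\|^2$. Together with Step 3, this proves the lemma. ∎

### 3.6 Entropy production

For $K$ of the form (15), the size of the thermodynamic forces is measured by
$$|K|^2=\sum_x\|a_x\|_2^2+\Gamma^2,\qquad \Gamma^2=\sum_{b\sim b'}(\beta_b-\beta_{b'})^2,$$
where $b\sim b'$ runs over unordered pairs of bonds sharing one site.

Condition (14) implies $\|h_b\|_2\ge c$. Comparing first the two-site parts and then the one-site parts gives
$$c\|K\|_2^2\le\sum_b\beta_b^2+\sum_x\|a_x\|_2^2\le C\|K\|_2^2. \tag{21}$$
In particular, $|K|\le C\|K\|_2$.

With $A=\sum_xa_x$, the time derivative of $K$ is
$$\mathcal LK=\mathcal LA+i\sum_{b\sim b'}(\beta_b-\beta_{b'})[\epsilon_{b'},\epsilon_b]. \tag{22}$$
This is a sum of strictly local traceless terms whose squared norms add up to at most $C|K|^2$. Traceless operators with disjoint supports are orthogonal, so
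$$\|\mathcal LK\|_2+\|\mathcal L^2K\|_2\le C|K|. \tag{23}$$

Let $Q$ be the orthogonal projection that removes the scalars, the one-site operators and all the $h_b$. It annihilates $\mathcal V$. We claim that
$$\|Q\mathcal LK\|_2\ge c|K|. \tag{24}$$

The three-site part of (22) consists of the terms $i(\beta_b-\beta_{b'})[h_{b'},h_b]$. They are mutually orthogonal, because the lattice has no triangles. Expand $h_{b'}$ in an orthonormal Hermitian basis on the site outside $b$. Then (14) gives $\|[h_b,h_{b'}]\|_2\ge g\|h_{b'}\|_2\ge c$. Therefore $\Gamma\le C\|Q\mathcal LK\|_2$.

Next, $Q\mathcal LA=-i\sum_b[h_b,a_x+a_y]$. Indeed, each of these commutators has vanishing partial traces and is orthogonal to $h_b$. By (14) and (22),
$$g\Big(\sum_x\|a_x\|_2^2\Big)^{1/2}\le\|Q\mathcal LA\|_2\le\|Q\mathcal LK\|_2+C\Gamma.$$
This proves (24).

Taylor's formula, with (23) and (24), now provides $s_0=s_0(\nu,d,J,g)$ such that
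$$\|Qe^{\mathcal Ls}K\|_2\ge cs|K|\qquad(0\le s\le s_0). \tag{25}$$
This is a statement about infinite temperature. Lemma 1 transfers it to arbitrary temperatures.

**Lemma 2.** *Let $K,K_1,K_2$ have the form (15), with bounded coefficients. Fix $\delta>0$, and let $s_1,s_2\in[0,\tau^*]$ satisfy $\delta\le s_1-s_2\le s_0$. Then*
$$\sum_{i=1,2}D\big(e^{\mathcal Ls_i}\omega_{K_i}\,\Vert\,\omega_K\big)\ge c|K|^2.$$

*Proof.* Put $X_i=e^{\mathcal Ls_i}K_i-K$ and $\xi=\max_i\|X_i\|_2$. Then
$$\|e^{\mathcal L(s_1-s_2)}K_1-K_2\|_2=\|X_1-X_2\|_2\le2\xi.$$
Applying $Q$ and (25) gives $|K_1|\le C\xi$. By (23), $\|e^{\mathcal Ls}K_1-K_1\|_2\le C\xi$ for $s\le\tau^*$. Consequently $\|K-K_1\|_2$ and $\|K_2-K_1\|_2$ are at most $C\xi$. So are $|K|$ and $|K_2|$.

Choose $i$ with $\|X_i\|_2=\xi$, and write
$$X_i=(K_i-K)+\int_0^{s_i}e^{\mathcal Lu}\mathcal LK_i\,du.$$
By (19), (21) and (22), this has the form $\sum_xv_xX_x$ required in Lemma 1, with
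$$\|v\|^2\le C\big(\|K_i-K\|_2^2+|K_i|^2\big)\le C\xi^2.$$
By (19), each convex combination of $e^{\mathcal Ls_i}K_i$ and $K$ is a sum of localized terms, with uniform bounds. Lemma 1 and (1) show that the $i$-th relative entropy is at least $c\xi^2\ge c'|K|^2$. ∎

*Proof of Theorem 3.* By (4) and the energy assumption, the coefficients of $K(t)$ are bounded uniformly in $t\geq0$ and $L$.

For $t\ge\tau^*$, apply Lemma 2 with $K=K(t)$ and $K_i=K(t-s_i)$. A lag equal to zero contributes no relative entropy. By hypothesis there is $\delta>0$ for which the allowed pairs of lags have positive weight under $(\mu+\delta_0)\otimes(\mu+\delta_0)$, where $\delta_0$ is the point mass at zero. Integration gives
$$\Pi(t)\ge c\,|K(t)|^2\qquad(t\ge\tau^*). \tag{26}$$

There is a number $\bar\beta$ such that $X=K(t)+\bar\beta H$ satisfies
$$\|X\|_2\le C\ell\,|K(t)|. \tag{27}$$
In the global version, take the common value of the $\beta_b$. In the local version, average $\beta_b$ over the bonds at each site. The squared deviations from these averages sum to at most $C\Gamma^2$, and so do the squared differences of neighbouring averages. The discrete Poincaré inequality on the box gives $\sum_b(\beta_b-\bar\beta)^2\le CL^2\Gamma^2$, and (27) follows from (21).

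For part (a), (21) implies $\|X\|\le C\sqrt n\,\|X\|_2$. Combining (12), (27) and (26),
$$\mathcal D(t)^2\le Cn\ell^2\,\Pi(t).$$
Put $M_k=M(k\tau^*)$. By (10),
$$M_k+\lambda M_k^2\le M_{k-1},\qquad\lambda=\frac c{n\ell^2}.$$
Since $M_k\le n\log d$, it follows, as long as $M_k>0$, that
$$\frac1{M_k}-\frac1{M_{k-1}}\ge\frac\lambda{1+\lambda M_k}\ge c'\lambda.$$
Hence $M_k\le Cn\ell^2/k$. With (11), and the trivial bound $n\log d$ for $t\le2\tau^*$, this proves (16).

For part (b), split any $Y$ of the form (15) as $Y'+Y''$, where $Y'$ contains the terms with coefficients at most $\eta_0$. By (21), $\|Y''\|\le C\|Y\|_2^2/\eta_0$ and $\|Y'\|_2\leq C\|Y\|_2$. Taylor's formula and the susceptibility bound give
$$\log\operatorname{tr}e^{\log G+Y}-\operatorname{tr}GY\le2\|Y''\|+\tfrac12\chi\|Y'\|_2^2\le C\|Y\|_2^2.$$
For $Y=2X$, the Gibbs variational principle yields
$$2\operatorname{tr}(R(t)-G)X\le\mathcal D(t)+C\|X\|_2^2.$$
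With (12), this gives $\mathcal D(t)\le C\|X\|_2^2\le C\ell^2\Pi(t)$. Hence $(1+c/\ell^2)M_k\le M_{k-1}$. Since $M_0\le D(W_0\Vert G)$, (17) follows. ∎

### 3.7 Optimality of the diffusive time scale

**Proposition.** *Consider the local version, with $H$ and $\mu$ as in Theorem 3. For each large $L$ there is an initial state $W_0\neq G$, with $\beta_G=0$, such that $D(W(t)\Vert G)\ge\frac12D(W_0\Vert G)$ at some time $t\ge cL^2$.*

*Proof.* Take $F=\sum_bf_b\epsilon_b$. Here $Lf_b$ is the first coordinate of the midpoint of $b$, shifted by a constant so that $\langle F,H\rangle=0$. By (21), $|F|\le C\|F\|_2/L$.

We first show that
$$|\langle F,\mathcal Le^{\mathcal Ls}K\rangle|\le C|F||K|\qquad(K\in\mathcal V,\ 0\le s\le\tau^*). \tag{28}$$
The operator $\mathcal L$ is antisymmetric. By (23), this bounds both the change from $s=0$ and the contribution of the fields $a_x$. What remains is a sum of terms $f_b\beta_{b''}\operatorname{tr}\epsilon_b[\epsilon_{b'},\epsilon_{b''}]/\operatorname{tr}1$. The trace is totally antisymmetric in the three bonds and vanishes unless they touch pairwise. Each triple therefore enters through the determinant with rows $1,f,\beta$. This determinant is bilinear in differences of $f$ and of $\beta$, which proves (28).

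Now let $W_0=(1+\kappa F)/d^n$, and let $\kappa\to0$ at fixed $L$. Then $G=1/d^n$ and $D(W_0\Vert G)=\frac12\kappa^2\|F\|_2^2+O(\kappa^3)$. Since $\mathcal D\le D(W_0\Vert G)$, we have
$$R(t)=(1+K(t))/d^n+O(\kappa^2),\qquad\|K(t)\|_2\le C\kappa\|F\|_2.$$
The bounds on the multipliers are inactive, so $\operatorname{tr}F(R-W)=0$.

The window average $\bar W(t)=\int m(s)e^{\mathcal Ls}R(t-s)\,ds$ obeys
$$\partial_t\bar W=\mathcal L\bar W+(R-W)/\bar s,\qquad\bar W(0)=W_0.$$
Put $y(t)=\operatorname{tr}F\bar W(t)$, so that $y(0)=\kappa\|F\|_2^2$. Equations (7) and (26) give $\int_{\tau^*}^\infty|K(t)|^2dt\le C\kappa^2\|F\|_2^2$. Apply (28) and Cauchy–Schwarz, using $K=\kappa F$ for the terms with $s>t$. The result is
$$|y(t)-y(0)|\le C\kappa\|F\|_2^2\,\frac{\sqrt{1+t}}L+O(\kappa^2).$$

At $t_1=cL^2$ with $c$ small, $y(t_1)\ge\frac34y(0)$. Therefore
$$D(\bar W(t_1)\Vert G)\ge\frac{y(t_1)^2}{2\|F\|_2^2}-O(\kappa^3)\ge\tfrac12D(W_0\Vert G).$$
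By convexity, $\mathcal D(t)$ is at least this large for some $t\in[t_1-\tau^*,t_1]$. The claim follows from (11). ∎

## 4 Discussion

Theorem 3 assumes no symmetry of the initial state, no closeness to equilibrium and no ergodic hypothesis. Part (a) also assumes no decay of thermal correlations, so it applies through phase transitions. By Pinsker's inequality, the entire state is close to $G$ in trace norm after a time of order $n\ell^2$. Under part (b), a time of order $\ell^2\log n$ suffices.

The two values of $\ell$ have a physical meaning. The global projector can redistribute energy across the sample in one step, and its relaxation time per site is independent of size. The local projector leaves the transport of energy to the Hamiltonian, up to the defect controlled by (7). The time scale of heat conduction then appears as both an upper and a lower bound.

The results have the following limits.

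- They concern the effective dynamics (6). They do not prove thermalization under Liouville's equation, or the accuracy of (6) at long times. An integrable XYZ chain satisfies (14), and it thermalizes under (6) because its further conserved quantities are discarded. Theorem 2 identifies exactly when retained observables prevent this.
- The bound $r$ is arbitrary but finite. While it is active, marginals are preserved only up to (9), and the constants in Theorem 3 are not uniform as $r\to\infty$.
- A perfectly sharp long window is covered by Theorem 2 when non-resonant, but not by Theorem 3. Any broadening of the window removes this restriction.
- The power $1/t$ in (16) is not claimed to be optimal, and the constants have not been optimized.
- Evaluating $\mathcal P$ requires thermal expectation values. No efficient algorithm at low temperature is implied.

## 5 Conclusion

The expected increase of entropy does not hold for EASE-L, and the product projector generically admits no Gibbs state of finite temperature as a fixed point. Both defects are removed by projecting the propagated state itself and retaining its energy. The resulting dynamics has finite memory, stays positive and obeys an H-theorem. For generic lattice interactions it carries every initial state of non-extremal energy density to the Gibbs state of the interacting Hamiltonian, with relaxation bounds whose dependence on system size is explicit.
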